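\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The spectra of flexible polyhedra]{The spectra of flexible polyhedra and algebraic isospectral deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
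A flexible polyhedron in Euclidean space keeps its volume, surface area, total mean curvature, and Dehn invariant as it moves. Alexandrov showed that the spectrum of the Laplacian in the enclosed domain is not always kept, by constructing special polyhedra one of whose dihedral angles tends to zero, and asked for an analogue in spherical and hyperbolic spaces. We prove that there is no flexible polyhedron all of whose flexions keep the spectrum. In every space of constant curvature, every embedded flexible polyhedron has a flexion whose members have pairwise different Dirichlet spectra and pairwise different Neumann spectra. If the polyhedron has one degree of freedom, then each spectrum occurs in finitely many positions only. We also prove that a semialgebraic isospectral deformation of an arbitrary Euclidean polyhedron preserves all dihedral angles. For simplicial convex polytopes such a deformation is therefore trivial. The proofs use the monodromy of the third coefficient of the heat trace along a complex algebraic curve.
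\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\ge 2$, and $\X^n$ stands for the Euclidean space~$\E^n$, the unit sphere~$\bS^n$, or the Lobachevsky space~$\Lambda^n$. The curvature of~$\X^n$ is denoted by $\kappa\in\{0,1,-1\}$. By a \textit{polyhedron\/} we mean an embedded closed polyhedral hypersurface~$P$ in~$\X^n$. It encloses a bounded domain~$\Omega_P$. The \textit{spectrum\/} of~$P$ is the sequence of eigenvalues, with multiplicities, of the Laplacian in~$\Omega_P$ under either the Dirichlet or the Neumann boundary condition. Any one of the two conditions may be chosen, and all our statements hold for both. A \textit{flexion\/} of~$P$ is a continuous deformation in which every face moves as a rigid body. The polyhedra that are assembled from the same faces in the same way, taken up to motions of~$\X^n$, are the \textit{positions\/} of~$P$, and $P$ is \textit{flexible\/} if a flexion can take it out of its initial position. Precise definitions are given in Section~\ref{section_def}.

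Embedded flexible polyhedra in~$\E^3$ were discovered by Connelly~\cite{Con77}. It has turned out that they conserve many quantities. Alexander~\cite{Ale85} proved this for the total mean curvature. Sabitov~\cite{Sab98} proved it for the volume, and Gaifullin extended the result on the volume to all spaces~$\E^n$, $n\ge 4$, and to the odd-dimensional Lobachevsky spaces, see~\cite{Gai14},~\cite{Gai15}. The spaces~$\Lambda^n$ of even dimension $n\ge 4$ are treated in the recent preprint~\cite{Li26}. Gaifullin and Ignashchenko~\cite{GaIg18} proved that the Dehn invariant of a Euclidean polyhedron of dimension $n\ge 3$ is conserved as well.

In particular, in~$\E^n$, $n\ge 3$, the first two terms of Weyl's asymptotic formula for the eigenvalues do not change under flexions. This raises the question of whether the spectrum itself is conserved. The closest earlier work is that of Alexandrov~\cite{Ale20}, who showed that it need not be. Starting from an embedded flexible polyhedron in~$\E^n$, he attaches two small pyramids to adjacent faces so that the dihedral angle between them tends to zero in the course of a flexion. A coefficient in Fedosov's asymptotic formula~\cite{Fed64} then tends to infinity. This argument applies to the modified polyhedron and gives no information on the original one. Thus it leaves two problems open.
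\begin{enumerate}
\item Is there any flexible polyhedron whose flexions conserve the spectrum?
\item What happens in~$\bS^n$ and in~$\Lambda^n$? This problem is posed in~\cite[Remark~2]{Ale20}, where the lack of an analogue of Fedosov's formula is named as the obstacle.
\end{enumerate}

We solve both problems. A deformation~$P_t$ is called \textit{semialgebraic\/} if the coordinates of the vertices are semialgebraic functions of~$t$. Any two positions that are joined by a flexion are joined by a semialgebraic one.

\begin{theorem}\label{theorem_main}
Let $P$ be a flexible polyhedron in~$\X^n$. Among the positions through which a semialgebraic flexion of~$P$ passes, only finitely many have any given spectrum. Moreover, $P$ has a flexion~$P_t$, $t\in[0,1)$, $P_0=P$, such that the Dirichlet spectra of the polyhedra~$P_t$ are pairwise different, and so are their Neumann spectra.
\end{theorem}

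A more detailed statement is Theorem~\ref{theorem_main2}. If the space of positions of~$P$ is one-dimensional, we say that $P$ has \textit{one degree of freedom}. In this case no assumption on the flexion is needed.

\begin{cor}\label{cor_one}
For each combinatorial type there is a number~$N$ such that a flexible polyhedron of this type with one degree of freedom has at most~$N$ positions with any given spectrum. In particular, every non-trivial flexion of such a polyhedron changes the spectrum.
\end{cor}

The question on flexible polyhedra is a special case of the deformation version of Kac's problem~\cite{Kac66}, which asks whether a domain can be deformed without changing its spectrum. Isospectral pairs of polygons exist~\cite{GWW92}, and prisms over them give isospectral pairs of polyhedra in all dimensions. On the other hand, a triangle is determined among triangles by its spectrum, see~\cite{GrMa13}. In Euclidean space our method does not require the faces to be rigid, and it gives the following result for polyhedra of any dimension and any shape.

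\begin{theorem}\label{theorem_angles}
Let $P_t$ be a semialgebraic deformation of a polyhedron in~$\E^n$. If the spectrum of~$P_t$ is independent of~$t$, then so is every dihedral angle of~$P_t$.
\end{theorem}

\begin{cor}\label{cor_convex}
Suppose in addition that all\/~$P_t$ are convex. Then they can be rotated so that their corresponding faces become parallel. If all two-dimensional faces of one of them are triangles, then all\/~$P_t$ are congruent. In particular, simplices and simplicial convex polytopes admit no non-trivial semialgebraic isospectral deformations through convex polytopes.
\end{cor}

Theorem~\ref{theorem_angles} will be deduced from a statement on isospectral \textit{pairs}. Such pairs do come in algebraic families. In the transplantation construction~\cite{BCDS94}, both domains are glued from copies of one tile, and the tile can be varied. The varying angles of the two domains are then multiples of the angles of the tile. The next theorem shows that commensurability of the varying angles is unavoidable, whatever the origin of the family. We denote by~$\alpha_F$ the interior dihedral angle at an $(n-2)$-dimensional face~$F$, and by~$V_F$ the $(n-2)$-dimensional volume of~$F$. (For $n=2$ we put $V_F=1$.)

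\begin{theorem}\label{theorem_pairs}
Let $P_t$ and~$P_t'$ be real analytic semialgebraic deformations of two polyhedra in~$\E^n$, defined on the same open interval, such that $P_t$ and~$P'_t$ have the same spectrum for every~$t$. Let $\alpha(t)$ be a non-constant dihedral angle of~$P_t$. Then
\begin{equation}\label{eq_pairs}
\sum_{F}\frac{V_F(t)}{\alpha_F(t)}=\sum_{F'}\frac{V_{F'}(t)}{\alpha_{F'}(t)}\,,
\end{equation}
where $F$ and~$F'$ run over those $(n-2)$-dimensional faces of~$P_t$ and~$P'_t$, respectively, whose dihedral angles are constant rational multiples of the function~$\alpha(t)$. In particular, $P'_t$ has at least one such face.
\end{theorem}

All these results come from one spectral invariant, namely,
\begin{equation}\label{eq_A}
A(P)=n(n-1)\kappa V(P)+\sum_{\dim F=n-2}V_F\left(\frac{\pi^2}{\alpha_F}-\alpha_F\right),
\end{equation}
where $V(P)$ is the volume of~$\Omega_P$. Up to a factor, it is the third coefficient in the short-time expansion of the heat trace. For $\kappa=0$ this invariant is due to Fedosov~\cite{Fed64}; see also~\cite{BeSr88} for plane polygons. Geodesic polygons of constant curvature were studied by U\c{c}ar~\cite{Uca17}. We prove the expansion for all~$n$ and~$\kappa$ and for both boundary conditions, without assuming that the boundary is Lipschitz.

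A dihedral angle of a polyhedron is, up to the factor~$i$, the logarithm of an algebraic function of the vertices. So it can be continued to the complexification of an algebraic family of polyhedra, where it acquires periods in~$2\pi\Z$. We take this technique from~\cite[Sect.~9]{Gai15} and~\cite{GaIg18}, where it is applied to expressions that are linear in the angles; complex parameters of a flexion were used earlier by Connelly~\cite{Con78}. The invariant~\eqref{eq_A} is not linear in the angles, and this is what we exploit. Its continuation along the $k$th power of a loop is a rational function of~$k$. Every angle with a non-zero period produces a pole of this function, and the poles cannot cancel because the numbers~$V_F$ and~$\alpha_F$ are positive for the real polyhedron. Hence no real degeneration of the polyhedron is needed.

\begin{remark}\label{remark_limits}
Two questions are not answered here. First, if a polyhedron has two or more degrees of freedom, then $A$ is constant along some non-trivial flexions. Theorem~\ref{theorem_main2} shows that all such flexions are transcendental, but we do not prove that they change the spectrum. Second, we do not exclude isospectral deformations with constant dihedral angles, such as parallel displacements of the facets of a simple polytope. Both questions call for further spectral invariants.
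\end{remark}

The definitions are collected in Section~\ref{section_def}. In Section~\ref{section_heat} we show that $A(P)$ is determined by the spectrum. Section~\ref{section_continue} contains the monodromy argument. Theorems~\ref{theorem_pairs} and~\ref{theorem_angles} and Corollary~\ref{cor_convex} are proved in Section~\ref{section_euclid}, and the results on flexible polyhedra in Section~\ref{section_flex}.

\section{Polyhedra and their deformations}\label{section_def}

We realize~$\bS^n$ and~$\Lambda^n$ as the unit sphere and as a sheet of the unit hyperboloid in~$\R^{n+1}$. In these two spaces a simplex is non-degenerate if its vertices are linearly independent. We use the basic properties of semialgebraic sets, for which we refer to~\cite{BCR98}.

Fix an oriented $(n-1)$-dimensional pseudo-manifold~$K$. This is a finite pure simplicial complex with coherently oriented $(n-1)$-simplices, called \textit{facets}, in which each $(n-2)$-simplex, called a \textit{ridge}, lies in exactly two facets, and one can pass from any facet to any other by crossing ridges. Restricting to simplicial complexes is harmless, since faces can be triangulated and dihedral angles equal to~$\pi$ are allowed.

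Suppose that the vertices of~$K$ are placed in~$\X^n$ so that all simplices of~$K$ become non-degenerate simplices, any two of which meet exactly along the image of their common face. We obtain an embedding $P\colon K\to\X^n$. By Alexander duality, the complement of~$P(K)$ has two components, and they lie on the opposite sides of each facet. The orientations of~$K$ and~$\X^n$ select a positive side of each facet. The positive sides all belong to the same component, which we denote by~$\Omega_P$.

\begin{defin}
An embedding~$P$ as above is a \textit{polyhedron of combinatorial type\/}~$K$ if the domain~$\Omega_P$ is bounded. The set of all such polyhedra is denoted by~$\CP(K)$. A \textit{deformation\/} is a continuous mapping $t\mapsto P_t$ of an interval to~$\CP(K)$. A deformation is a \textit{flexion\/} if all edge lengths of~$P_t$ are independent of~$t$.
\end{defin}

The boundedness of~$\Omega_P$ can always be achieved by reversing the orientation of~$K$. The set~$\CP(K)$ is an open semialgebraic subset of~$(\X^n)^m$, where $m$ is the number of vertices. For a ridge~$F$, the dihedral angle $\alpha_F\in(0,2\pi)$ is measured inside~$\Omega_P$. It is a real analytic function on~$\CP(K)$. The unit normals to a facet in~$\X^n$, and to a ridge inside a facet, are obtained from the vertices by rational operations and square roots. The numbers $\cos\alpha_F$ and $\sin\alpha_F$ are scalar products of these normals, so they are semialgebraic functions on~$\CP(K)$; compare~\cite[Sect.~9]{Gai15}. In the Euclidean case the functions~$V_F$ are also real analytic and semialgebraic.

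Fix a facet~$\sigma_0$ of~$K$. The \textit{space of positions\/}~$\Sigma(P)$ is the semialgebraic set of all polyhedra in~$\CP(K)$ that have the same edge lengths as~$P$ and coincide with~$P$ on~$\sigma_0$. Any polyhedron in~$\CP(K)$ with these edge lengths is carried to a point of~$\Sigma(P)$ by a unique orientation-preserving isometry, which depends on the polyhedron continuously and semialgebraically. So flexions may be regarded as paths in~$\Sigma(P)$. A flexion is \textit{non-trivial\/} if this path is not constant. The polyhedron~$P$ is \textit{flexible\/} if it is not an isolated point of~$\Sigma(P)$. By the curve selection lemma, this holds if and only if $P$ is the initial point of an injective semialgebraic path in~$\Sigma(P)$.

If the location of one facet is known, then the dihedral angle at a ridge of it determines the location of the adjacent facet. Going from~$\sigma_0$ to all other facets, we obtain the following lemma.

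\begin{lem}\label{lem_determined}
Two points of\/~$\Sigma(P)$ with the same dihedral angles at all ridges coincide.
\end{lem}

We shall also need Schl\"afli's formula. It says that along any smooth path in~$\CP(K)$
\begin{equation}\label{eq_Schlaefli}
(n-1)\kappa\,dV=\sum_F V_F\,d\alpha_F,
\end{equation}
where $F$ runs over the ridges. For non-convex polyhedra it follows from the formula for simplices by a signed decomposition into cones over the facets; see~\cite[Lemma~9.1]{Gai15} for $\kappa=-1$, and also~\cite{Ale85},~\cite{GaIg18}.

\section{The heat trace of a polyhedron}\label{section_heat}

Put $\varepsilon=-1$ for the Dirichlet condition and $\varepsilon=1$ for the Neumann condition. For an open subset~$U$ of a complete $n$-dimensional Riemannian manifold, let $\Delta_U$ be the non-negative self-adjoint operator defined by the form $\int_U|\nabla u|^2$ on~$H^1_0(U)$ if $\varepsilon=-1$, and on~$H^1(U)$ if $\varepsilon=1$. Let $H_U(\tau,x,y)$ be the kernel of the operator~$\exp(-\tau\Delta_U)$. For a polyhedron~$P$, we denote by $\lambda_1\le\lambda_2\le\cdots$ the eigenvalues of~$\Delta_{\Omega_P}$, and by~$S(P)$ the sum of the $(n-1)$-dimensional volumes of the facets.

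\begin{propos}\label{propos_heat}
For any polyhedron~$P$ in~$\X^n$, as $\tau\to+0$,
\begin{equation}\label{eq_heat}
\sum_j e^{-\tau\lambda_j}=(4\pi\tau)^{-n/2}\left(V(P)+\frac{\varepsilon\sqrt{\pi\tau}}{2}\,S(P)+\frac{\tau}{6}\,A(P)+o(\tau)\right).
\end{equation}
Hence $V(P)$, $S(P)$, and~$A(P)$ are determined by the spectrum.
\end{propos}

We start with the estimate
\begin{equation}\label{eq_bound}
0\le H_U(\tau,x,y)\le C\tau^{-n/2},\qquad 0<\tau\le 1.
\end{equation}
It holds whenever the Nash inequality
$$
\|u\|_{L^2}^{2+4/n}\le C_0\|u\|_{H^1}^2\|u\|_{L^1}^{4/n}
$$
holds on~$U$, with $C$ depending only on~$C_0$ and~$n$, see~\cite[Sect.~2.4]{Dav89}. The Nash inequality is valid on a bounded Lipschitz domain and on a convex dihedral wedge in~$\E^n$. If $U$ is, up to a set of measure zero, a finite union of such domains, then the inequality for~$U$ follows by summation. The domain~$\Omega_P$ is cut into convex polytopes by finitely many hyperplanes. So it satisfies~\eqref{eq_bound}. In particular, its spectrum is discrete, and the left-hand side of~\eqref{eq_heat} equals $\int_{\Omega_P}H_{\Omega_P}(\tau,x,x)\,dx$. Any dihedral wedge in~$\E^n$ satisfies~\eqref{eq_bound} for the same reason.

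The next lemma is a form of Kac's principle of not feeling the boundary. We prove it by the wave equation method of Cheeger, Gromov, and Taylor~\cite{CGT82}.

\begin{lem}\label{lem_local}
Let $U$ and~$U'$ satisfy~\eqref{eq_bound}, and let $x\in U$, $x'\in U'$. Suppose that there is an isometry between the ambient balls $B(x,\delta)$ and $B(x',\delta)$ that takes~$x$ to~$x'$ and $U\cap B(x,\delta)$ to $U'\cap B(x',\delta)$. Then, for $0<\tau\le 1$,
$$
|H_U(\tau,x,x)-H_{U'}(\tau,x',x')|\le C_1\tau^{-n/2}\exp\left(-\frac{\delta^2}{32\tau}\right),
$$
where $C_1$ depends only on~$C$ and~$n$.
\end{lem}

\begin{proof}
Put $R=\delta/\sqrt{\tau}$. By~\eqref{eq_bound}, we may assume that $R\ge 1$. Let $\mu$ be the local spectral measure of~$\sqrt{\Delta_U}$ at~$x$. This is the positive measure on~$[0,\infty)$ such that the kernel of $f(\sqrt{\Delta_U})$ takes the value $\int f\,d\mu$ at~$(x,x)$ for every even Schwartz function~$f$. Let $\mu'$ be the similar measure for~$U'$ and~$x'$. For $\lambda\ge 1$ we have
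\begin{equation}\label{eq_mu}
\mu([0,\lambda])\le eH_U(\lambda^{-2},x,x)\le eC\lambda^n,
\end{equation}
and the same holds for~$\mu'$.

For both boundary conditions, the operator $\cos(s\sqrt{\Delta_U})$ moves supports by a distance at most~$|s|$; no regularity of~$\partial U$ is required for this, see~\cite{Sik04}. Therefore a wave that starts near~$x$ and has not yet reached $\partial B(x,\delta)$ is a weak solution of the wave equation in both~$U$ and~$U'$. By the uniqueness of weak solutions, $\int f\,d\mu=\int f\,d\mu'$ whenever the Fourier transform of~$f$ has compact support in $(-\delta,\delta)$.

Choose a smooth even function~$\chi$ that has compact support in~$(-1,1)$ and equals~$1$ on~$[-1/2,1/2]$. In the formula
$$
e^{-\tau\lambda^2}=\frac{1}{\sqrt{4\pi}}\int_{\R}e^{-s^2/4}\cos(s\sqrt{\tau}\lambda)\,ds,
$$
split the integrand by means of the partition $1=\chi(s/R)+(1-\chi(s/R))$. This gives $e^{-\tau\lambda^2}=f(\lambda)+r(\lambda)$, where $f$ has the same integrals with respect to~$\mu$ and~$\mu'$. The function $(1-\chi(s/R))e^{-s^2/4}$ vanishes for $|s|\le R/2$. Hence each of its derivatives has $L^1$-norm $O(e^{-R^2/32})$, and integration by parts yields
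$$
|r(\lambda)|\le C_2e^{-R^2/32}(1+\sqrt{\tau}\lambda)^{-n-1}.
$$
It remains to integrate this inequality using~\eqref{eq_mu}.
\end{proof}

Let $W_\alpha\subset\R^2$ be the open sector of angle $\alpha\in(0,2\pi)$ with apex at the origin. From now on we write $\Omega=\Omega_P$ and identify the faces of~$K$ with their images. Take a point~$y$ in the relative interior of a ridge~$F$. We identify $T_y\X^n$ with $\R^2\times\R^{n-2}$ so that the tangent cone of~$\Omega$ at~$y$ becomes $W=W_{\alpha_F}\times\R^{n-2}$. For $\zeta\in\R^2$, put
$$
x_\tau(y,\zeta)=\exp_y\bigl(\sqrt{\tau}\,(\zeta,0)\bigr).
$$

\begin{lem}\label{lem_blowup}
If $\zeta\in W_{\alpha_F}$ and $x_\tau=x_\tau(y,\zeta)$, then
$$
\lim_{\tau\to+0}\tau^{n/2}H_\Omega(\tau,x_\tau,x_\tau)=(4\pi)^{1-n/2}H_{W_{\alpha_F}}(1,\zeta,\zeta).
$$
\end{lem}

\begin{proof}
Divide the metric tensor of~$\X^n$ by~$\tau$. The quantity under the limit sign becomes the value of the heat kernel of~$\Omega$ at time~$1$, and~\eqref{eq_bound} still holds with the same constant. Pull the new metric back by the mapping $v\mapsto\exp_y(\sqrt{\tau}v)$. On the ball $|v|\le 2\tau^{-1/4}$ it tends to the Euclidean metric uniformly with all derivatives. Using a cut-off function, we obtain metrics~$g_\tau$ on~$\R^n$ that coincide with it for $|v|\le\tau^{-1/4}$ and tend to the Euclidean metric uniformly with all derivatives on the whole of~$\R^n$. The facets are totally geodesic. So, for small~$\tau$, the preimage of~$\Omega$ coincides with~$W$ in the ball $|v|\le\tau^{-1/4}$.

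Let $H^{\tau}$ be the heat kernel of~$W$ for the metric~$g_\tau$. These kernels satisfy~\eqref{eq_bound} uniformly for small~$\tau$. By Lemma~\ref{lem_local} with $\delta=\tau^{-1/4}/2$, it is enough to find the limit of $H^\tau(1,v,v)$ for $v=(\zeta,0)$.

Multiplication by $(\det g_\tau)^{1/4}$ transfers the Laplacian of~$g_\tau$ to the space~$L^2(W)$ with the Euclidean measure. The resulting quadratic form~$q_\tau$ has the same domain as the Euclidean form~$q$, and
$$
|q_\tau(u)-q(u)|\le o(1)\bigl(q(u)+\|u\|_{L^2}^2\bigr)
$$
uniformly in~$u$. This implies convergence of the resolvents in norm, see~\cite[Ch.~VI, \S3]{Kat76}. Hence $H^\tau(1,\cdot,\cdot)\to H_W(1,\cdot,\cdot)$ in the sense of distributions. By~\eqref{eq_bound} and the interior estimates for parabolic equations, these kernels are equicontinuous on compact subsets of~$W\times W$. So they converge pointwise. Finally, $H_W$ is the product of the heat kernels of~$W_{\alpha_F}$ and~$\R^{n-2}$.
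\end{proof}

\begin{proof}[Proof of Proposition~\ref{propos_heat}]
Let $h(\tau,r)$ be the heat kernel of~$\X^n$ at two points at distance~$r$. The classical short-time expansion gives, uniformly for $0\le r\le 2$,
\begin{align}
h(\tau,r)&=(4\pi\tau)^{-n/2}e^{-r^2/4\tau}\bigl(1+O(r^2+\tau)\bigr),\label{eq_h1}\\
h(\tau,0)&=(4\pi\tau)^{-n/2}\left(1+\frac{n(n-1)\kappa}{6}\,\tau+O(\tau^2)\right).\label{eq_h2}
\end{align}
By reflection, the heat kernel of a half-space takes the diagonal value $h(\tau,0)+\varepsilon h(\tau,2r)$ at a point at distance~$r$ from the boundary.

\textsl{Step 1: the interior and the facets.}
For a facet~$\sigma$, let $N_\sigma$ be the union of the open perpendicular segments of length~$1$ erected at the points of~$\sigma$ on its positive side. (This set need not lie in~$\Omega$.) Let $\rho_\sigma(x)$ be the distance from~$x$ to~$\sigma$. Consider the function
$$
E_\tau(x)=\mathbf{1}_\Omega(x)\bigl(H_\Omega(\tau,x,x)-h(\tau,0)\bigr)-\varepsilon\sum_\sigma\mathbf{1}_{N_\sigma}(x)\,h(\tau,2\rho_\sigma(x))
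$$
on~$\X^n$. It vanishes outside a bounded set independent of~$\tau$. The volume element on~$N_\sigma$ is $(1+O(\rho_\sigma^2))\,d\rho_\sigma\,d\sigma$. So~\eqref{eq_h1} and~\eqref{eq_h2} yield
\begin{multline}\label{eq_step1}
\sum_je^{-\tau\lambda_j}=\int_{\X^n}E_\tau(x)\,dx\\
+(4\pi\tau)^{-n/2}\left(V(P)+\frac{\varepsilon\sqrt{\pi\tau}}{2}\,S(P)+\frac{n(n-1)\kappa\tau}{6}\,V(P)+O(\tau^{3/2})\right).
\end{multline}

Let $\rho(x)$ be the distance from~$x$ to the union of the ridges. We claim that
\begin{equation}\label{eq_E}
|E_\tau(x)|\le C_3\tau^{-n/2}e^{-c\rho(x)^2/\tau}
\end{equation}
for some $C_3,c>0$. Any two different facets are convex polytopes that either are disjoint or meet in a face of a ridge. Hence the sum of the distances from~$x$ to them is bounded below by a positive multiple of~$\rho(x)$ on any bounded set. So we can choose $c_0\in(0,1)$ such that, for all~$x$ under consideration, the ball $B=B(x,c_0\rho(x))$ has radius less than~$1$ and meets at most one facet.

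By~\eqref{eq_h1}, the facets that do not meet~$B$ contribute to~$E_\tau(x)$ terms satisfying~\eqref{eq_E}. If $B$ meets no facet, then either $x\notin\Omega$, or Lemma~\ref{lem_local} allows us to compare~$\Omega$ with~$\X^n$. Suppose that $B$ meets a facet~$\sigma$. Since $B$ does not meet~$\partial\sigma$, the intersection of~$B$ with the hyperplane of~$\sigma$ lies in~$\sigma$. Therefore $B\cap\Omega$ is the part of~$B$ on the positive side of this hyperplane, and $x\in\Omega$ if and only if $x\in N_\sigma$. For such~$x$, Lemma~\ref{lem_local} allows us to compare~$\Omega$ with a half-space. In all cases we arrive at~\eqref{eq_E}.

\textsl{Step 2: the ridges.}
Almost every~$x$ has a unique nearest point~$y$ in the union of the ridges. By~\eqref{eq_E}, the points~$x$ for which $y$ lies in a face of dimension at most $n-3$ contribute $O(\tau^{(3-n)/2})$ to the integral of~$E_\tau$. If $y$ lies in the relative interior of a ridge~$F$, then $x=x_\tau(y,\zeta)$ with $\rho(x)=\sqrt{\tau}\,|\zeta|$, and
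$$
dx=\tau\bigl(1+O(\rho(x)^2)\bigr)\,d\zeta\,dy.
$$
Each fixed pair $(y,\zeta)$ arises in this way for all sufficiently small~$\tau$.

Let $Q_1$ and~$Q_2$ be the quadrants in~$\R^2$ swept by the inner perpendiculars to the two sides of~$W_\alpha$, and let $r_1$ and~$r_2$ be the distances to these sides. Put
$$
e_\alpha(\zeta)=\mathbf{1}_{W_\alpha}(\zeta)\left(H_{W_\alpha}(1,\zeta,\zeta)-\frac{1}{4\pi}\right)-\frac{\varepsilon}{4\pi}\sum_{l=1}^2\mathbf{1}_{Q_l}(\zeta)\,e^{-r_l(\zeta)^2}.
$$
By Lemma~\ref{lem_blowup} and~\eqref{eq_h1}, the function $\tau^{n/2}E_\tau(x_\tau(y,\zeta))$ tends to $(4\pi)^{1-n/2}e_{\alpha_F}(\zeta)$ for almost all~$(y,\zeta)$. By~\eqref{eq_E}, it is dominated by $C_3e^{-c|\zeta|^2}$ on the domain of integration. Consequently,
\begin{equation}\label{eq_step2}
\int_{\X^n}E_\tau(x)\,dx=(4\pi\tau)^{1-n/2}\left(\sum_FV_F\,a(\alpha_F)+o(1)\right),\qquad a(\alpha)=\int_{\R^2}e_\alpha(\zeta)\,d\zeta.
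\end{equation}
The function~$a(\alpha)$ depends on neither~$n$ nor~$\kappa$. Also $a(\pi)=0$, since $e_\pi=0$ almost everywhere.

\textsl{Step 3: the function~$a(\alpha)$.}
We apply~\eqref{eq_step1} and~\eqref{eq_step2} to the lune of angle $\alpha\in(0,2\pi)$ in~$\bS^2$, regarded as a quadrilateral with angles $\alpha,\pi,\alpha,\pi$. Its area is~$2\alpha$. Put $\nu=\pi/\alpha$. By separation of variables, its eigenvalues are $\omega_{jk}^2-1/4$, where $\omega_{jk}=j\nu+k+1/2$ with integers $k\ge 0$ and $j\ge(1-\varepsilon)/2$. So~\eqref{eq_step1} and~\eqref{eq_step2}, multiplied by~$e^{-\tau/4}$, give
\begin{equation}\label{eq_lune1}
\sum_{j,k}e^{-\tau\omega_{jk}^2}=\frac{1}{2\nu\tau}+\frac{\varepsilon\sqrt{\pi}}{4\sqrt{\tau}}+\frac{1}{24\nu}+2a(\alpha)+o(1).
\end{equation}
On the other hand, summing geometric progressions, we find that, as $s\to+0$,
\begin{equation}\label{eq_lune2}
\sum_{j,k}e^{-s\omega_{jk}}=\frac{\coth(\nu s/2)+\varepsilon}{4\sinh(s/2)}=\frac{1}{\nu s^2}+\frac{\varepsilon}{2s}+\frac{\nu}{12}-\frac{1}{24\nu}+o(1).
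\end{equation}
The identity
$$
e^{-s\omega}=\frac{1}{\sqrt{\pi}}\int_0^\infty e^{-s^2\omega^2/4u}\,e^{-u}u^{-1/2}\,du
$$
transforms the first sum into the second one. It takes $\tau^{-1}$ and~$\tau^{-1/2}$ to multiples of~$s^{-2}$ and~$s^{-1}$, and it preserves constants. The remainder in~\eqref{eq_lune1} is bounded on~$(0,\infty)$, so it goes to~$o(1)$. Hence the constant terms in~\eqref{eq_lune1} and~\eqref{eq_lune2} are equal, that is,
$$
a(\alpha)=\frac{1}{24}\left(\nu-\frac{1}{\nu}\right)=\frac{1}{24\pi}\left(\frac{\pi^2}{\alpha}-\alpha\right).
$$
Together with~\eqref{eq_step1} and~\eqref{eq_step2}, this proves~\eqref{eq_heat}.
\end{proof}

\section{The analytic continuation of dihedral angles}\label{section_continue}

Let $I\subset\R$ be an open interval. A real analytic function $f\colon I\to\C$ will be called \textit{algebraic\/} if it is algebraic over the field~$\C(t)$. A real analytic semialgebraic function is algebraic. An arbitrary semialgebraic function on an interval is real analytic outside a finite set.

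\begin{propos}\label{propos_key}
Let $\alpha_1,\ldots,\alpha_q$ be positive real analytic functions on~$I$ such that the functions~$e^{i\alpha_j}$ are algebraic. Suppose that
\begin{equation}\label{eq_relation}
\sum_{j=1}^q\left(\frac{w_j}{\alpha_j}+b_j\alpha_j\right)=g
\end{equation}
on~$I$, where $w_j$, $b_j$, and~$g$ are algebraic functions. Suppose that $\alpha_1$ is non-constant, and let $J$ be the set of all~$j$ such that the ratio $\alpha_j/\alpha_1$ is constant. Then these constant ratios are rational numbers, and
\begin{equation}\label{eq_class}
\sum_{j\in J}\frac{w_j}{\alpha_j}=0
\end{equation}
identically on~$I$.
\end{propos}

\begin{proof}
The functions $t$, $u_j=e^{i\alpha_j}$, $w_j$, $b_j$, and~$g$ generate a finite extension of~$\C(t)$ inside the field of functions meromorphic along~$I$. This extension is the field of meromorphic functions on a compact connected Riemann surface~$Y$. The interval~$I$ lifts to an arc in~$Y$ on which $t$ is a local coordinate and these meromorphic functions restrict to the given ones.

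The function~$u_1$ is non-constant, so it has a zero $p\in Y$. Put $m_j=\ord_pu_j$. These numbers are integers, and $m_1>0$. Choose $t_0\in I$ so that each of the functions $m_1\alpha_j-m_j\alpha_1$ is either identically zero or non-zero at~$t_0$. This excludes only a discrete subset of~$I$.

Let $Y^\circ$ be the complement in~$Y$ of the zeros and poles of all~$u_j$. It contains the lift of~$I$, because $|u_j|=1$ there. Let $\gamma$ be a loop in~$Y^\circ$ that goes from the lift of~$t_0$ to a point near~$p$, makes one small positive turn around~$p$, and comes back by the same way. Continuation along~$\gamma$ does not change $w_j$, $b_j$, and~$g$. It changes the function $\alpha_j=-i\log u_j$ to $\alpha_j+2\pi m_j$.

If $\alpha_j=c\alpha_1$ for a constant~$c$, then the continuation of this equality along~$\gamma$ gives $m_j=cm_1$. So $c$ is rational, and $m_1\alpha_j-m_j\alpha_1$ vanishes identically. By the choice of~$t_0$, it follows that
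\begin{equation}\label{eq_J}
j\in J\quad\Longleftrightarrow\quad m_1\alpha_j(t_0)=m_j\alpha_1(t_0).
\end{equation}

Now consider the following rational function of a complex variable~$z$:
$$
R(z)=\sum_{j=1}^q\left(\frac{w_j(t_0)}{\alpha_j(t_0)+2\pi m_jz}+b_j(t_0)\bigl(\alpha_j(t_0)+2\pi m_jz\bigr)\right)-g(t_0).
$$
Both sides of~\eqref{eq_relation} extend to meromorphic functions on the universal covering of~$Y^\circ$, and they are equal there. Continuing them along~$\gamma^k$, we see that $R(k)=0$ for every integer~$k$ at which none of the denominators vanishes. Thus $R$ has infinitely many zeros, and so $R$ is identically zero.

Put $z_0=-\alpha_1(t_0)/(2\pi m_1)$. By~\eqref{eq_J}, the $j$th denominator vanishes at~$z_0$ if and only if $j\in J$. For these~$j$ we have $m_j=m_1\alpha_j(t_0)/\alpha_1(t_0)\ne 0$. Therefore
$$
0=\mathop{\mathrm{Res}}_{z=z_0}R(z)=\sum_{j\in J}\frac{w_j(t_0)}{2\pi m_j}=\frac{\alpha_1(t_0)}{2\pi m_1}\sum_{j\in J}\frac{w_j(t_0)}{\alpha_j(t_0)}\,.
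$$
So~\eqref{eq_class} holds on a dense subset of~$I$, and hence everywhere.
\end{proof}

The set~$J$ is non-empty, since $1\in J$. If all~$w_j$ are positive, then~\eqref{eq_class} is impossible. Since any of the functions~$\alpha_j$ can be given the number~$1$, we obtain the following.

\begin{cor}\label{cor_positive}
Let $\alpha_j$ be positive real analytic functions on~$I$, and let $e^{i\alpha_j}$, $w_j$, $b_j$, and~$g$ be algebraic. If~\eqref{eq_relation} holds and all~$w_j$ are positive, then all~$\alpha_j$ are constant.
\end{cor}

\section{Proofs of Theorems~\ref{theorem_angles} and~\ref{theorem_pairs}}\label{section_euclid}

In this section $\X^n=\E^n$, so that the volume does not enter~\eqref{eq_A}.

\begin{proof}[Proof of Theorem~\ref{theorem_pairs}]
By Proposition~\ref{propos_heat}, we have $A(P_t)-A(P_t')=0$. We list the dihedral angles of both polyhedra as $\alpha_1,\ldots,\alpha_q$, with $\alpha_1=\alpha$. As was noted in Section~\ref{section_def}, the functions~$e^{i\alpha_j}$ and the volumes of the ridges are algebraic functions of~$t$. So we obtain a relation of the form~\eqref{eq_relation} with $g=0$. In it $(w_j,b_j)=(\pi^2V_F,-V_F)$ for a ridge~$F$ of~$P_t$, and $(w_j,b_j)=(-\pi^2V_{F'},V_{F'})$ for a ridge~$F'$ of~$P'_t$. By Proposition~\ref{propos_key}, the set~$J$ corresponds exactly to the angles that are constant rational multiples of~$\alpha$, and~\eqref{eq_class} becomes~\eqref{eq_pairs}. The left-hand side of~\eqref{eq_pairs} is positive, so the sum on the right is not empty.
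\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_angles}]
Finitely many points divide the interval of the parameter into open intervals on which $P_t$ is real analytic. On each of them apply Theorem~\ref{theorem_pairs} to~$P_t$ and a constant deformation $P'_t=P_{t_0}$. No dihedral angle of~$P_t'$ is a multiple of a non-constant function. Hence all dihedral angles of~$P_t$ are constant on each of these intervals. Being continuous, they are constant everywhere.
\end{proof}

To pass from the angles to the shape of a convex polytope, we use the local rigidity theorem of Winter~\cite{Win23} for coned polytope frameworks.

\begin{theorem}[Winter]\label{theorem_Winter}
Let $q_1,\ldots,q_s$ be the vertices of a convex polytope in~$\R^n$ that contains the origin in its interior. Let $q_1',\ldots,q_s'\in\R^n$ be sufficiently close to $q_1,\ldots,q_s$. Suppose that $|q'_j|=|q_j|$ for all~$j$, and $|q'_j-q'_k|=|q_j-q_k|$ for all edges~$[q_jq_k]$. Then there is an orthogonal transformation taking every~$q_j$ to~$q_j'$.
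\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor_convex}]
Here we must distinguish the faces of the convex polytope~$\overline{\Omega}_{P_t}$ from the simplices of~$K$. Two facets of~$K$ lie in the same $(n-1)$-dimensional face of the polytope if and only if one can pass from one to the other by crossing ridges with dihedral angle~$\pi$. By Theorem~\ref{theorem_angles}, this condition does not depend on~$t$. So the $(n-1)$-dimensional faces $G_1(t),\ldots,G_s(t)$ are the images of fixed subcomplexes of~$K$. Since $P_t$ is an embedding, the face lattice of the polytope does not depend on~$t$ either. Let $\mathbf{n}_j(t)$ be the outer unit normal to~$G_j(t)$. If $G_j$ and~$G_k$ have a common $(n-2)$-dimensional face, then the scalar product $\langle\mathbf{n}_j(t),\mathbf{n}_k(t)\rangle$ is constant.

Fix~$t_0$, place the origin inside~$\Omega_{P_{t_0}}$, and let $h_j$ be its distance to the hyperplane of~$G_j(t_0)$. The points $q_j=\mathbf{n}_j(t_0)/h_j$ are the vertices of the polar polytope, whose edges correspond to the pairs of adjacent faces $G_j$,~$G_k$. For~$t$ close to~$t_0$, the points $q_j'=\mathbf{n}_j(t)/h_j$ satisfy the assumptions of Theorem~\ref{theorem_Winter}. Hence the Gram matrix of the vectors~$\mathbf{n}_j(t)$ is locally constant, and so it is constant. After a rotation depending on~$t$, the vectors~$\mathbf{n}_j(t)$ themselves become constant. This proves the first assertion.

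Now each edge vector of the polytope at time~$t$ is a scalar multiple of the corresponding edge vector at time~$t_0$. The three edge vectors of a triangle satisfy only one linear relation up to a factor, so the three scalars for a triangular face are equal. Any two edges of a convex polytope are joined by a chain of two-dimensional faces in which consecutive faces share an edge. So, if all these faces are triangles, then all the scalars are equal, and the two polytopes are homothetic. By Proposition~\ref{propos_heat}, they have the same volume. Thus they are congruent.
\end{proof}

\section{Proof of Theorem~\ref{theorem_main}}\label{section_flex}

We return to an arbitrary space~$\X^n$. The volumes~$V_F$ of the ridges are constant on the space of positions~$\Sigma(P)$. Consider the function
\begin{equation}\label{eq_Psi}
\Psi=\sum_FV_F\left(\frac{\pi^2}{\alpha_F}+(n-1)\alpha_F\right)
\end{equation}
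on~$\Sigma(P)$.

\begin{lem}\label{lem_Psi}
The difference $A-\Psi$ is constant on each connected component of\/~$\Sigma(P)$.
\end{lem}

\begin{proof}
We have
$$
A-\Psi=n\left((n-1)\kappa V-\sum_FV_F\alpha_F\right).
$$
By~\eqref{eq_Schlaefli}, this function is constant along every smooth path in~$\Sigma(P)$. It is continuous, and any two points of a connected semialgebraic set are joined by a path that is smooth outside a finite set.
\end{proof}

The graph of~$\alpha_F$ is defined by semialgebraic conditions and by the restrictions of the sine and the cosine to~$[0,2\pi]$. So $\Psi$ is definable in the o-minimal structure~$\R_{\mathrm{an}}$ of globally subanalytic sets~\cite{vdD86}. Since $\Sigma(P)$ has finitely many connected components, Lemma~\ref{lem_Psi} implies that the restriction of~$A$ to~$\Sigma(P)$ is definable too. We shall use the following standard properties of o-minimal structures, see~\cite{vdD98}.
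\begin{enumerate}
\item A $k$-dimensional definable subset of a $k$-dimensional semialgebraic manifold has an interior point, and a definable set of dimension~$0$ is finite.
\item A continuous definable function on~$[0,1)$ is either constant or strictly monotone on some interval~$[0,\eta)$.
\item The number of connected components is bounded in any definable family of sets.
\end{enumerate}

\begin{theorem}\label{theorem_main2}
Let $P$ be a polyhedron in~$\X^n$, and let $T\subset\Sigma(P)$ be a semialgebraic set of dimension $k\ge 1$. Then every level set of the function~$A$ on~$T$ has dimension at most $k-1$. Consequently, the positions in~$T$ with a given spectrum lie in a globally subanalytic set of dimension at most $k-1$, and this set contains no semialgebraic arc.
\end{theorem}

\begin{proof}
Suppose that $A$ is constant on a semialgebraic arc in~$\Sigma(P)$. Passing to a smaller arc, we may assume that it has an injective real analytic semialgebraic parametrization~$P_t$, $t\in I$. By Lemma~\ref{lem_Psi}, the function $\Psi(P_t)$ is constant. By~\eqref{eq_Psi}, this is a relation of the form~\eqref{eq_relation} with positive constants $w_F=\pi^2V_F$ and constants $b_F=(n-1)V_F$. Corollary~\ref{cor_positive} shows that all dihedral angles of~$P_t$ are constant. By Lemma~\ref{lem_determined}, this contradicts the injectivity of the parametrization. So no level set of~$A$ contains a semialgebraic arc.

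Decompose~$T$ into finitely many semialgebraic manifolds. A level set of dimension~$k$ would contain a non-empty open subset of one of the $k$-dimensional manifolds, by property~(1). It would then contain a semialgebraic arc, which is impossible. The last assertion of the theorem follows from Proposition~\ref{propos_heat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
The positions through which a semialgebraic flexion passes form a semialgebraic set~$T$ that either is a point or has dimension~$1$. In the latter case the level sets of~$A$ on~$T$ are finite by Theorem~\ref{theorem_main2}. This gives the first assertion.

Since $P$ is flexible, there is an injective semialgebraic path~$P_t$, $t\in[0,1)$, in~$\Sigma(P)$ with $P_0=P$. The function $A(P_t)$ is continuous and definable. By Theorem~\ref{theorem_main2}, it is not constant on any interval. By property~(2), it is strictly monotone on some interval~$[0,\eta)$. By Proposition~\ref{propos_heat}, the value~$A(P_t)$ is determined by the Dirichlet spectrum of~$P_t$, and also by its Neumann spectrum. So $P_{\eta t}$, $t\in[0,1)$, is the required flexion.
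\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_one}]
For $P\in\CP(K)$, a collection $v=(v_F)$ of positive numbers, and $c\in\R$, consider the set
$$
L(P,v,c)=\left\{P'\in\Sigma(P)\;\Bigm|\;\sum_Fv_F\left(\frac{\pi^2}{\alpha_F(P')}+(n-1)\alpha_F(P')\right)=c\right\}.
$$
These sets form a definable family, and so do the sets~$\Sigma(P)$. By property~(3), there is a number~$M$, depending only on~$K$, such that no member of either family has more than~$M$ connected components.

Suppose that $\dim\Sigma(P)=1$, and take $v_F=V_F$. By Lemma~\ref{lem_Psi} and Theorem~\ref{theorem_main2}, each set $L(P,v,c)$ is finite. Hence it has at most~$M$ points. The positions that lie in one connected component of~$\Sigma(P)$ and have a given spectrum belong to one such set. Therefore we may take $N=M^2$. A non-trivial flexion passes through infinitely many positions, so it changes the spectrum.
\end{proof}

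\begin{remark}
Suppose that $P$ has non-simplicial faces and that these faces are required to stay rigid. After a triangulation, this requirement defines a semialgebraic subset of~$\Sigma(P)$, given by the constancy of all distances between the vertices in each face. Theorem~\ref{theorem_main2} applies to this subset. So Theorem~\ref{theorem_main} and Corollary~\ref{cor_one} hold in this setting with the same proofs.
\end{remark}

\end{document}
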